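\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\d{\,{\rm d}}
\def\CC{\mathcal{C}}

\begin{document}

\title{\bf Finite-time blow-up and sharp degeneracy thresholds for the thermistor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question about the time-dependent thermistor problem is whether a bounded electric conductivity keeps the temperature finite. We show in two settings that it does not, and in each we find the critical rate of degeneracy. In three dimensions, with non-degenerate heat conduction, we construct a composite of a constant conductor and a metal whose temperature blows up in finite time under a fixed smooth voltage. A resistivity of size $C\log^2u$ suffices, whereas no conductor with resistivity between $1$ and $c\log^2u$ at high temperature can blow up. There is also an example with smooth conductivity. For a homogeneous wire obeying the Wiedemann--Franz law, with conductivity $\exp(-u^\gamma)$, we prove that blow-up is possible if and only if $\gamma\geq2$, although the steady state always satisfies Kohlrausch's bound.
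\end{abstract}

\tableofcontents

\section{Introduction}

A conductor carrying a current heats up, and the heat in turn changes its resistance. If $u$ is the temperature, $\phi$ the electric potential and $\sigma(x,u)$ the electric conductivity, then the current $-\sigma\nabla\phi$ is divergence free and releases heat at the rate $\sigma|\nabla\phi|^2$. In a body $\Omega$ with thermal conductivity $\kappa(u)$, this gives the thermistor problem
\begin{align}
&\frac{\partial u}{\partial t}-\nabla\cdot(\kappa(u)\nabla u)=\sigma(x,u)|\nabla\phi|^2,\label{e1}\\
&-\nabla\cdot(\sigma(x,u)\nabla\phi)=0,\label{e2}
\end{align}
with the conditions
\begin{align}\label{BC}
u=g,\quad\phi=h\quad\mbox{on }\partial\Omega,\qquad u(\cdot,0)=u_0\quad\mbox{in }\Omega.
\end{align}
The conductor is called homogeneous if $\sigma$ does not depend on $x$.

The resistivity $1/\sigma$ of a metal is roughly proportional to $1+\alpha u$. The coefficient $\alpha$ depends on the material and almost vanishes for certain alloys. When heat is carried by the electrons, the two conductivities are linked by the Wiedemann--Franz law, which reads $\kappa=u\sigma$ in suitable units. Thus $\sigma$ is bounded but may tend to zero at high temperature, and (\ref{e2}) degenerates.

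Steady states of homogeneous conductors are well understood. The function $\phi^2/2+\int^u\kappa/\sigma$ then solves (\ref{e2}), so the temperature is bounded in terms of the data whenever
\begin{align}\label{Kohl}
\int^\infty\frac{\kappa(s)}{\sigma(s)}\d s=\infty .
\end{align}
This goes back to Kohlrausch \cite{Ko}; see Cimatti \cite{Ci}. Condition (\ref{Kohl}) holds under the Wiedemann--Franz law, and also when $\kappa$ is constant and $\sigma$ is bounded. The blow-up results of Antontsev and Chipot \cite{AC} and Lacey \cite{La} concern unbounded conductivities that violate it.

For the evolution problem with $\sigma$ bounded above and below, global regularity is due to Elliott and Larsson \cite{EL} in two dimensions and to Yuan and Liu \cite{YL} in three. In the degenerate case, Gonz\'alez Montesinos and Orteg\'on Gallego \cite{GO1,GO2} constructed generalized solutions, also for degenerate $\kappa$, and Xu \cite{Xu1} proved exponential integrability of the temperature. Li and Yang \cite{LY} showed that, for non-degenerate $\kappa$, an upper bound of $\sigma$ gives a BMO bound of $u$, uniformly in time. They deduced global well-posedness when the resistivity is comparable to $1+u^p$. Xu \cite{Xu2} later stated a boundedness theorem for homogeneous conductors with $\kappa=1$, bounded $\sigma$, and at most exponential growth of $1/\sigma$ and $|\sigma'|$. These results suggest that a conductor whose resistance increases with temperature cannot run away.

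In this paper we show that it can. Our first example is a three-dimensional composite of two isotropic materials, for instance with resistivities $1$ and $1+u$. Each material alone has global solutions, by \cite{YL} and \cite{LY}, but the composite blows up in finite time. In particular, the BMO estimate of \cite{LY} cannot be improved to an $L^\infty$ estimate for such conductors. We also prove that the critical growth of the resistivity is $\log^2u$, up to a constant factor. Our second example is a homogeneous Wiedemann--Franz wire, for which the critical decay of the conductivity is Gaussian. To our knowledge, these are the first finite-time singularities of the temperature for a bounded conductivity satisfying (\ref{Kohl}). Large but finite temperature surges were studied by Fowler, Frigaard and Howison \cite{FFH}.

The composite consists of nested conducting shells, shaped like hourglasses and accumulating at a point. The neck of each shell heats the centre. The shell is fed at its two ends, which are $e^N$ times larger than the neck, so it uses up only a fraction $e^{-cN}$ of the voltage available to the next shell. Neighbouring shells shield one another, like the guard electrodes used in electrical measurements, provided that the material between them has resistivity $CN^2$. Taking $N\approx\log j$ for the $j$-th shell makes the losses summable. The first $j$ shells raise the temperature to a power of $j$, and this supplies the insulation needed by the following ones.

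The closest work on the elliptic side is that of Guerra \cite{Gu}. He proved that, above two dimensions, the exponentially small H\"older exponent given by the Harnack inequality of Bombieri and Giusti \cite{BG} is optimal. The factor $e^{-cN}$ above is an instance of that phenomenon. We give a separate construction because our coefficient depends on the unknown temperature. We know only an upper bound for it in one of the two materials, and must still bound the Joule heat from below at every scale.

Section \ref{s2} fixes the notations and Section \ref{s3} states the results. The $L^\infty$ estimate below the threshold is proved in Section \ref{s4}, and blow-up of the composite in Section \ref{s5}. Section \ref{s6} treats the wire, and Section \ref{s7} contains concluding remarks.

\section{Notations}\label{s2}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\Omega_T=\Omega\times(0,T)$. We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. The letters $C$ and $c$ denote positive constants that may change from line to line, and subscripts such as $C_\delta$ indicate dependence on a parameter.

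The data are called \emph{admissible} if
$$
g\in W^{1,\infty}(\Omega\times(0,\infty)),\qquad h\in L^\infty((0,\infty);W^{1,\infty}(\Omega)),
$$
$u_0$ is H\"older continuous on $\overline\Omega$, $g$ and $u_0$ are nonnegative, and $u_0=g(\cdot,0)$ on $\partial\Omega$. A \emph{bounded solution} on $[0,T]$ is a weak solution of (\ref{e1})--(\ref{BC}) with
$$
u\in L^\infty(\Omega_T)\cap L^2((0,T);H^1),\quad\partial_tu\in L^2((0,T);H^{-1}),\quad\phi\in L^\infty((0,T);H^1).
$$
By the maximum principle $\phi$ is bounded, so the Joule heat $\sigma|\nabla\phi|^2=\nabla\cdot(\sigma\phi\nabla\phi)$ lies in $L^\infty((0,T);L^1\cap H^{-1})$. A solution \emph{blows up} at $T^*<\infty$ if it is a bounded solution on $[0,T]$ for all $T<T^*$ and $\|u\|_{L^\infty(\Omega_T)}\to\infty$ as $T\to T^*$.

\section{Main results}\label{s3}

We begin with heterogeneous conductors, under the following hypotheses.\medskip

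\noindent{\bf(H1)} $\kappa$ is continuous and $K^{-1}\leq\kappa\leq K$.\smallskip

\noindent{\bf(H2)} $\sigma(x,s)$ is measurable in $x$ and continuous in $s\geq0$, and
$$
1/\rho(s)\leq\sigma(x,s)\leq1
$$
for a continuous nondecreasing function $\rho\geq1$.

\begin{theorem}\label{T1}{\bf(Global boundedness below the threshold)}\\
There is an absolute constant $c_0>0$ with the following property. Assume {\rm(H1)--(H2)} and
$$
\liminf_{s\to\infty}\frac{\rho(s)}{\log^2s}<c_0 .
$$
Then, for all admissible data and all $T>0$, there is a bounded solution on $[0,T]$. The temperature of every bounded solution is H\"older continuous and is bounded by a constant independent of $T$.
\end{theorem}

\begin{theorem}\label{T2}{\bf(Finite-time blow-up above the threshold)}\\
Let $\Omega=B_1$. There exist an open set $D\subset\Omega$, a function $h_0\in C^\infty(\overline\Omega)$ with $|h_0|\leq1$, and a constant $C_0$ depending only on $K$, with the following property. Assume {\rm(H1)--(H2)} with
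$$
\sigma(x,s)=\begin{cases}1,&x\in D,\\ 1/\rho(s),&x\in\Omega\setminus D,\end{cases}
$$
and suppose that, for some $V>0$ and $u_*\geq0$,
\begin{align}\label{growth}
\rho(s)\geq C_0\log^2\Big(2+\frac{s-u_*}{V^2}\Big)\qquad\mbox{for all }s\geq u_* .
\end{align}
Then, for all admissible data with $h=Vh_0$ and $g,u_0\geq u_*$, there is no bounded solution on $[0,1]$, and there is a solution that blows up at a time $T^*\leq1$.
\end{theorem}

If $\liminf\rho(s)/\log^2s>4C_0$, then (\ref{growth}) holds for any given $V$ once $u_*$ is large. The two theorems therefore determine the threshold up to a constant factor. For $\rho(s)=\rho_0(1+s^p)$, with any $p>0$ and large $\rho_0$, blow-up occurs for $V=1$ and all admissible temperature data. The discontinuity of the composite is not responsible for the singularity.

\begin{theorem}\label{T3}{\bf(Blow-up with smooth conductivity)}\\
Let $\Omega=B_1$ and assume {\rm(H1)}. There is $\sigma\in C^\infty(\overline\Omega\times[0,\infty))$, nonincreasing in $s$, with
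$$
c/\log^{2}(2+s)\leq\sigma(x,s)\leq1,
$$
such that the conclusion of Theorem {\rm\ref{T2}} holds for all admissible data with $h=h_0$.
\end{theorem}

Next we consider a homogeneous conductor obeying the Wiedemann--Franz law,
\begin{align}\label{WF}
\sigma(u)=e^{-u^\gamma},\qquad\kappa(u)=u\,\sigma(u),\qquad\gamma>0 .
\end{align}
It occupies the interval $(-1,1)$, with $\phi(\pm1,t)=\pm V/2$ for a constant $V>0$. The current $I=\sigma\phi_x$ depends only on time, and the problem becomes
\begin{align}\label{wire}
u_t=(\kappa(u)u_x)_x+\frac{I^2}{\sigma(u)},\qquad
I=V\Big(\int_{-1}^1\frac{{\rm d}x}{\sigma(u)}\Big)^{-1},\qquad u(\pm1,t)=2 .
\end{align}
Its solutions also solve (\ref{e1})--(\ref{e2}) in any three-dimensional cylinder with insulated side. We take smooth initial data $u_0\geq2$ that are compatible, meaning that $u_0-2$ and the right-hand side of the first equation vanish at $x=\pm1$.

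\begin{theorem}\label{T4}{\bf(Thermal runaway under the Wiedemann--Franz law)}\\
{\rm(i)} If $\gamma<2$, or if $\gamma=2$ and $V<\sqrt2\,\pi$, then every classical solution of {\rm(\ref{WF})--(\ref{wire})} is global.\\
{\rm(ii)} Let $\gamma\geq2$. There is a constant $M_\gamma$ such that, whenever
\begin{align}\label{U0}
VU_0^{\gamma/2-1}\geq160\qquad\mbox{and}\qquad U_0^\gamma\geq M_\gamma+4\log(1+V),
\end{align}
some classical solution with $\max u_0=U_0$ blows up at a finite time $T^*$. As $t\to T^*$, the temperature stays bounded away from $x=0$, the current tends to zero, and $\phi\to\frac V2\,{\rm sign}\,x$.
\end{theorem}

For $\gamma>2$, blow-up is thus possible at every voltage. The steady state satisfies $u^2+\phi^2=4+V^2/4$, so its maximum is about $V/2$ for large $V$. The solution in (ii) can start far below this level, at $U_0=O((\log V)^{1/\gamma})$.

\section{$L^\infty$ estimate below the threshold}\label{s4}

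\subsection{Preliminaries}

We use two known results. The first follows by the usual iteration from the Harnack inequality with constant $\exp(C\sqrt\Lambda)$ of \cite{BG}; see also \cite{AK}.

\begin{lemma}\label{LBG}
There are absolute constants $C$ and $C_H$ such that, if $\Lambda^{-1}\leq A(x)\leq1$ and $\nabla\cdot(A\nabla\phi)=0$ in $B_d(x)$, then
$$
\mathop{\rm osc}_{B_r(x)}\phi\leq C(r/d)^\alpha\mathop{\rm osc}_{B_d(x)}\phi\quad\mbox{for }r\leq d,\qquad\alpha=\exp(-C_H\sqrt\Lambda).
$$
\end{lemma}

\begin{lemma}\label{LG}
Let $K^{-1}\leq k(x,t)\leq K$, let $\Gamma$ be the Dirichlet Green function of $\partial_t-\nabla\cdot(k\nabla)$ in $\Omega$, and let $d={\rm dist}(x,\partial\Omega)$. There are $C,c,\beta>0$, depending only on $K$ and $\Omega$, such that
\begin{align}\label{Gup}
0\leq\Gamma(x,t;y,t-\tau)\leq C\min\{1,(d/\sqrt\tau)^\beta\}\,\tau^{-3/2}e^{-|x-y|^2/(C\tau)}
\end{align}
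and, if $\Omega=B_1$,
\begin{align}\label{Glow}
\Gamma(x,t;y,t-\tau)\geq c\,\tau^{-3/2}\qquad\mbox{for }|x|,|y|\leq\sqrt\tau\leq1/2 .
\end{align}
\end{lemma}

These are Aronson's bounds \cite{Ar,FS}. The factor $(d/\sqrt\tau)^\beta$ comes from the boundary H\"older estimate \cite[Chapter III]{LSU} in a cylinder of radius $\sqrt\tau/2$. That estimate applies for all $\tau$, since $\R^3\setminus\Omega$ fills a fixed fraction of every ball centred on $\partial\Omega$.

\subsection{Estimate of the linear problem}

\begin{proposition}\label{Plin}
Let $K^{-1}\leq k(x,t)\leq K$ and $\Lambda^{-1}\leq A(x,t)\leq1$. For admissible data, let $(u,\phi)$ solve
$$
\partial_tu-\nabla\cdot(k\nabla u)=f:=A|\nabla\phi|^2,\qquad\nabla\cdot(A\nabla\phi)=0
$$
with {\rm(\ref{BC})}. Then $u$ is H\"older continuous on $\overline\Omega_T$ and $0\leq u\leq C\exp(C_H\sqrt\Lambda)$, where $C$ is independent of $\Lambda$ and $T$.
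\end{proposition}

\begin{proof}
Testing the elliptic equation with $(\phi-h)\zeta^2$, for a cut-off function $\zeta$, and using only $A\leq1$, we obtain
\begin{align}\label{Mor}
\int_{B_r(x)\cap\Omega}f\d y\leq Cr\qquad\mbox{for all }r>0 .
\end{align}
For $r\leq d/2$ we test with $(\phi-\phi(x))\zeta^2$ instead and apply Lemma \ref{LBG}. Together with (\ref{Mor}), this bounds the integral by $Cr\min\{1,(r/d)^{2\alpha}\}$ for all $r$. Summing (\ref{Gup}) over dyadic annuli gives
$$
\int_\Omega\Gamma(x,t;y,t-\tau)f(y,t-\tau)\d y\leq\frac C\tau\min\Big\{\Big(\frac{\sqrt\tau}d\Big)^{2\alpha},\Big(\frac d{\sqrt\tau}\Big)^\beta\Big\}.
$$
The integral over $\tau>0$ is at most $C/\alpha$. The bound of $u$ follows from Duhamel's formula and the maximum principle.

Since $\phi(\cdot,t)$ is H\"older continuous up to the boundary, uniformly in $t$, the right-hand side of (\ref{Mor}) can be replaced by $C_\Lambda r^{1+\alpha'}$ for some $\alpha'>0$. A source with this Morrey bound gives a H\"older continuous solution, by the parabolic estimate of \cite{LY}.
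\end{proof}

\subsection{Existence and continuation of solutions}

\begin{proposition}\label{Palt}
Assume {\rm(H1)--(H2)}. For admissible data and $T>0$, either there is a bounded solution on $[0,T]$, or there is a solution that blows up at some $T^*\leq T$.
\end{proposition}

\begin{proof}
Fix an integer $M>\max u_0$. Given $v\in L^2(\Omega_T)$, put $v_M=\min(v_+,M)$ and let $u$ solve the linear problem with $k=\kappa(v_M)$ and $A=\sigma(x,v_M)$. As $f=\nabla\cdot(A\phi\nabla\phi)$, these solutions are bounded in $L^2(H^1)\cap H^1(H^{-1})$ and hence precompact in $L^2(\Omega_T)$. If $v$ converges in $L^2$, the coefficients converge in measure, so $\nabla\phi$, $A\phi\nabla\phi$ and $u$ converge in $L^2$. Schauder's theorem gives a fixed point, which is H\"older continuous by Proposition \ref{Plin}.

The fixed point solves (\ref{e1})--(\ref{BC}) until its maximum first reaches $M$. At that time we restart with $M+1$, and so on. Either we arrive at $T$ in finitely many steps, or the solution blows up at the limit of the restarting times.
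\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $c_0=C_H^{-2}$. By assumption there is $M>\max u_0$ with $C\exp(C_H\sqrt{\rho(M)})<M$, where $C$ is the constant of Proposition \ref{Plin}. That proposition shows that the temperature of any bounded solution is H\"older continuous. If it reached $M$, we could apply the proposition with $\Lambda=\rho(M)$ up to the first such time and obtain a contradiction. Hence $u<M$, and existence follows from Proposition \ref{Palt}.
\end{proof}

\section{Blow-up in a composite conductor}\label{s5}

Throughout this section $\Omega=B_1$. We construct $D$ in Section \ref{s51}, estimate the electric problem at a fixed time in Sections \ref{s52}--\ref{s53}, and prove Theorems \ref{T2} and \ref{T3} in Sections \ref{s54}--\ref{s55}.

\subsection{Construction of the composite}\label{s51}

Let $0<\delta\leq1/10$ and $N_0\geq10$ be parameters, to be fixed in this order. Write $x=e^{-s}\omega$ with $s>0$ and $\omega\in\mathbb S^2$, and let $\vartheta\in[0,\pi/2]$ be the angle between $\omega$ and the $x_3$-axis. Define
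$$
\ell(\omega)=\frac{(\vartheta-\delta)_+}{\pi/2-\delta},\qquad
N(\lambda)=N_0+4\log(1+\lambda),\qquad
S(\lambda,\omega)=\lambda+N(\lambda)\ell(\omega)
$$
for $\lambda\geq0$. Then
\begin{align}\label{Sder}
1\leq\partial_\lambda S\leq5,\qquad|\nabla_\omega S|\leq N(\lambda).
\end{align}
The surfaces $s=S(\lambda,\omega)$ are nested hourglasses around the origin. We use $(\lambda,\omega)$ as Lipschitz coordinates inside the outermost one. With $\lambda_j=2j\delta$ for $j\geq0$, set
\begin{align*}
&U_j=\{\lambda>\lambda_j\},\qquad L_j=\{\lambda_j<\lambda<\lambda_j+\delta\},\qquad L_j'=\{\lambda_j+\delta<\lambda<\lambda_{j+1}\},\\
&\CC^\pm=\{x\in\Omega:\vartheta<\delta,\ \pm x_3>0\},\qquad\CC=\CC^+\cup\CC^- .
\end{align*}
The constant conductor consists of the double cone and every second shell:
$$
D=\CC\cup\bigcup_{j\geq0}L_j .
$$
Up to a null set, its complement is the union of the \emph{gaps} $G_{-1}=\Omega\setminus\overline{U_0}$ and $G_j=L_j'\setminus\overline\CC$, $j\geq0$. Finally, put
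$$
N_j=N(\lambda_j),\qquad N_{-1}=N_0,\qquad r_j=e^{-\lambda_j},\qquad R_j=r_je^{-N_j}.
$$
Here $r_j$ is the size of the $j$-th hourglass and $R_j$ is the radius of its neck. We have $N(\lambda)\leq N_j+1$ on $[\lambda_j,\lambda_{j+1}]$, and
\begin{align}\label{geo}
U_j\subset B_{r_j},\qquad|x|\geq e^{-2}R_j\ \mbox{ on }L_j,\qquad U_j\cap\{|x_3|<R_j\}\subset B_{2N_jR_j}.
\end{align}
For the last inclusion, note that $1-\ell\leq2\cos\vartheta$, so that
\begin{align}\label{geo2}
|x|<R_j\exp(2N_j|x_3|/|x|)\qquad\mbox{in }U_j .
\end{align}
If $|x_3|<R_j$ and $|x|\geq2N_jR_j$, this gives $|x|<eR_j$, which is impossible.

Fix a smooth odd nondecreasing function $\chi$ with $\chi=1$ on $[1,\infty)$ and $\chi'\leq2$. The boundary voltage is $h_0(x)=\chi(N_0x_3)$.

\subsection{Local energy estimates}\label{s52}

In this subsection all constants are independent of $j$ and $N_0$. For $v\in H^1(\Omega)$, let $v_j^\pm$ be the average of $v$ over $L_j\cap\CC^\pm$.

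\begin{lemma}\label{LP}
For $v\in H^1(\Omega)$ and $j\geq0$,
\begin{align}
\int_{L_j\cap\CC^\pm}\frac{|v-v_j^\pm|^2}{|x|^2}\d x&\leq C\delta^2\int_{L_j\cap\CC^\pm}|\nabla v|^2\d x,\label{Pa}\\
\int_{L_j\cap\{\pm x_3>0\}}\frac{|v-v_j^\pm|^2}{|x|^2}\d x&\leq C_\delta\int_{L_j}|\nabla v|^2\d x,\label{Pb}\\
|v_{j+1}^\pm-v_j^\pm|^2&\leq\frac{C_\delta}{r_j}\int_{U_j\cap\CC}|\nabla v|^2\d x,\label{Pc}\\
|v_j^+-v_j^-|^2&\leq C_\delta N_j^2\int_{L_j}\frac{|\nabla v|^2}{|x|}\d x,\label{Pd}
\end{align}
where $C$ is absolute.
\end{lemma}

\begin{proof}
In the cones $\lambda=s$. Thus $L_j\cap\CC^\pm$ is uniformly bi-Lipschitz to a cylinder of radius and height $\delta r_j$, and (\ref{Pa}) is Poincar\'e's inequality. The same inequality on $\CC^\pm\cap\{\lambda_j<s<\lambda_{j+1}+\delta\}$ gives (\ref{Pc}). On $L_j$, (\ref{Sder}) shows that ${\rm d}x$ is comparable to $|x|^3\d\lambda\d\omega$ and that $|\nabla_{\lambda,\omega}v|\leq CN_j|x||\nabla v|$. Hence Poincar\'e's inequality on $(\lambda_j,\lambda_j+\delta)\times\mathbb S^2$ gives (\ref{Pd}).

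To prove (\ref{Pb}), fix $\lambda$ and the longitude, and regard $w=v-v_j^\pm$ as a function of $\vartheta\in[\delta,\pi/2]$. With $\nu=N(\lambda)/(\pi/2-\delta)\geq1$, we have $|x|=e^{-\lambda-\nu(\vartheta-\delta)}$ and $|w'|\leq2\nu|x||\nabla v|$. Integration by parts yields
$$
\nu\int_\delta^{\pi/2}w^2|x|\d\vartheta\leq e^{-\lambda}w(\delta)^2+2\int_\delta^{\pi/2}|ww'||x|\d\vartheta ,
$$
and therefore
$$
\int_\delta^{\pi/2}w^2|x|\d\vartheta\leq2e^{-\lambda}w(\delta)^2+16\int_\delta^{\pi/2}|\nabla v|^2|x|^3\d\vartheta .
$$
We integrate in $\lambda$ and the longitude, using $\sin\delta\leq\sin\vartheta\leq1$. The term with $w(\delta)$ is controlled by the trace inequality on $L_j\cap\CC^\pm$ and (\ref{Pa}).
\end{proof}

Now let $A$ be measurable, with $\inf A>0$, $A\leq1$, and $A=1$ on $D$. Let $\phi$ solve
$$
\nabla\cdot(A\nabla\phi)=0\quad\mbox{in }\Omega,\qquad\phi=h_0\quad\mbox{on }\partial\Omega,
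$$
so that $|\phi|\leq1$, and set $E_j=\int_{U_j}A|\nabla\phi|^2\d x$. We call the gap $G_j$ \emph{insulating} if $A\leq\varepsilon N_j^{-2}$ on $G_j$, where $\varepsilon$ is given by the next lemma.

\begin{lemma}\label{LE}
There are an absolute constant $\theta\in(0,1)$ and a constant $\varepsilon=\varepsilon(\delta)\in(0,1)$ such that
\begin{align}
E_0&\leq C/N_0&&\mbox{if $G_{-1}$ is insulating},\label{E0}\\
E_{j+1}&\leq\theta E_j+C_\delta N_j^2R_j&&\mbox{if $G_j$ is insulating, $j\geq0$}.\label{Ej}
\end{align}
\end{lemma}

\begin{proof}
Both estimates use the fact that $\phi$ minimizes the energy. The gradient of $h_0$ is at most $2N_0$ and vanishes outside the slab $|x_3|<1/N_0$. By (\ref{geo2}), this slab meets $U_0$ only in $B_{4/N_0}$. Hence
$$
E_0\leq\int_\Omega A|\nabla h_0|^2\d x\leq CN_0^2\,(N_0^{-3}+\varepsilon N_0^{-2}N_0^{-1}),
$$
which is (\ref{E0}).

For (\ref{Ej}), define
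$$
\Phi(x)=\frac{\phi_j^++\phi_j^-}2+\frac{\phi_j^+-\phi_j^-}2\,\chi(x_3/R_j).
$$
By (\ref{geo}), $\Phi=\phi_j^\pm$ in $U_j\cap\{\pm x_3>0\}$ outside $B_{2N_jR_j}$, and
\begin{align}\label{Phi}
\int_{U_j}|\nabla\Phi|^2\d x\leq CN_j^2R_j,\qquad
\int_{U_j\cap\{\pm x_3>0\}}\frac{|\Phi-\phi_j^\pm|^2}{|x|^2}\d x\leq CN_jR_j .
\end{align}
We reflect $\phi$ from $L_j$ to $L_j'$ by $\phi^*(\lambda,\omega)=\phi(2\lambda_j+2\delta-\lambda,\omega)$, and use the competitor
\begin{align}\label{psi}
\psi=\begin{cases}
\Phi&\mbox{in }U_{j+1},\\
\Phi+\delta^{-1}(\lambda_{j+1}-\lambda)(\phi^*-\Phi)&\mbox{in }L_j',\\
\phi&\mbox{elsewhere}.
\end{cases}
\end{align}
The traces agree on the two interfaces, so $\psi-\phi\in H_0^1(\Omega)$. By minimality and (\ref{Phi}),
\begin{align}\label{mini}
E_{j+1}\leq\int_{L_j'\cap\CC}|\nabla\psi|^2\d x+\int_{G_j}A|\nabla\psi|^2\d x+CN_j^2R_j .
\end{align}

In $L_j'\cap\CC^\pm$ we have $\lambda=s$ and $\Phi=\phi_j^\pm$, and the reflection is bi-Lipschitz with an absolute constant. The factor $\delta^{-2}$ produced by the cut-off is cancelled by (\ref{Pa}). So the first integral in (\ref{mini}) is at most $C_*\int_{L_j}|\nabla\phi|^2\d x$, with $C_*$ absolute.

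In the variables $(s,\omega)$ the reflection has the form $(s,\omega)\mapsto(s',\omega)$. By (\ref{Sder}),
$$
\tfrac15\leq|\partial_ss'|\leq5,\qquad|s'-s|\leq1,\qquad|\nabla_\omega s'|+|\nabla_{s,\omega}\lambda|\leq CN_j .
$$
It therefore changes $|x|$ and volume by bounded factors, and gradients by a factor at most $CN_j$. Using (\ref{Pb}) and (\ref{Phi}), we get
$$
\int_{G_j}|\nabla\psi|^2\d x\leq C_\delta N_j^2\Big(\int_{L_j}|\nabla\phi|^2\d x+N_jR_j\Big).
$$
Choose $\varepsilon$ with $\varepsilon C_\delta\leq1$. Since $\int_{L_j}|\nabla\phi|^2\d x\leq E_j-E_{j+1}$, (\ref{mini}) becomes
$$
E_{j+1}\leq(C_*+1)(E_j-E_{j+1})+C_\delta N_j^2R_j .
$$
As in Widman's hole-filling argument \cite{Wi}, this gives (\ref{Ej}) with $\theta=(C_*+1)/(C_*+2)$.
\end{proof}

\subsection{Lower bound of the Joule heat}\label{s53}

Since $\theta$ is absolute, we can fix $\delta$ so that $\theta_1:=\theta e^{2\delta}<1$. This also fixes $\varepsilon$.

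\begin{proposition}\label{Pheat}
There are absolute constants $N_0$, $C_1$ and $c$ with the following property. If $G_{-1},\dots,G_{J-1}$ are insulating, then
\begin{align}\label{heat}
\int_{B_{d_j}\cap\Omega}A|\nabla\phi|^2\d x\geq c\,d_jN_j^{-6}\quad\mbox{for }0\leq j\leq J,\qquad\mbox{where }d_j=C_1N_j^4R_j .
\end{align}
\end{proposition}

\begin{proof}
First, we show that the voltage reaches every shell. For $e_j=E_j/r_j$, Lemma \ref{LE} gives
\begin{align}\label{ej}
e_0\leq C/N_0,\qquad e_{j+1}\leq\theta_1e_j+CN_j^2e^{-N_j}\quad(0\leq j<J).
\end{align}
Since $e^{-N_j/2}=e^{-N_0/2}(1+2j\delta)^{-2}$, taking square roots and summing yields
$$
\sum_{j=0}^J\sqrt{e_j}\leq C\big(N_0^{-1/2}+N_0e^{-N_0/2}\big).
$$
By (\ref{Pc}), $|\phi_{j+1}^\pm-\phi_j^\pm|\leq C\sqrt{e_j}$. Also $|\phi_0^\pm\mp1|\leq C\sqrt{e_0}$, because $\phi=\pm1$ where $\CC^\pm$ meets $\partial\Omega$. We can therefore fix $N_0$, independently of $J$, so that
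\begin{align}\label{volt}
\phi_j^+-\phi_j^-\geq1\qquad(0\leq j\leq J).
\end{align}
From now on constants may depend on this $N_0$.

Secondly, we show that heat is released near the neck. As $e^{N_j-N_i}\leq(1+j-i)^4$ for $i\leq j$, iterating (\ref{ej}) gives $e_j\leq CN_j^2e^{-N_j}$, that is, $E_j\leq CN_j^2R_j$. By (\ref{volt}), (\ref{Pd}) and (\ref{geo}),
$$
1\leq CN_j^2\Big(\frac1{R_j}\int_{L_j\cap B_{d_j}}|\nabla\phi|^2\d x+\frac{N_j^2R_j}{d_j}\Big).
$$
For large $C_1$ the last term contributes at most $1/2$. The integral is then at least $cR_jN_j^{-2}$, which proves (\ref{heat}).
\end{proof}

\subsection{Blow-up of the temperature}\label{s54}

\begin{proof}[Proof of Theorem \ref{T2}]
Replacing $(u,\phi)$ by $((u-u_*)/V^2,\phi/V)$, we may assume that $u_*=0$ and $V=1$. By Proposition \ref{Palt}, it suffices to exclude a bounded solution on $[0,1]$. Suppose that there is one. Proposition \ref{Pheat} applies to $A=\sigma(\cdot,u(\cdot,t))$ for almost every $t$. With $f=\sigma|\nabla\phi|^2$ and the Green function of $k=\kappa(u)$, we have
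\begin{align}\label{Duh}
u(x,t)\geq\int_0^t\int_\Omega\Gamma(x,t;y,t-\tau)f(y,t-\tau)\d y\d\tau .
\end{align}

Note that $d_{j+1}/d_j\to e^{-2\delta}$ and $r_{2j}/d_j\to0$. Choose $J_0$ so large that
$$
e^{-3\delta}\leq d_{j+1}/d_j\leq e^{-\delta}\ \mbox{ and }\ r_{2j}\leq d_j\quad\mbox{for }j\geq J_0,\qquad\sum_{j\geq J_0}d_j^2\leq\frac14 .
$$
Let $J\geq J_0$, and suppose that all gaps $G_j$ with $j<4J$ are insulating for $t\in[t',1]$. For $|x|\leq r_{4J}$ and $t'+d_J^2\leq t\leq1$, the estimates (\ref{Duh}), (\ref{Glow}) and (\ref{heat}) give
\begin{align*}
u(x,t)&\geq c\sum_{j=J}^{2J-1}\int_{d_{j+1}^2}^{d_j^2}\tau^{-3/2}\int_{B_{d_{j+1}}}f(y,t-\tau)\d y\d\tau
\geq cJN_{2J}^{-6}.
\end{align*}
Since $N_j\leq C\log(2+j)$, we may enlarge $J_0$, depending only on $K$, so that
\begin{align}\label{hot}
u(x,t)\geq\sqrt J\qquad\mbox{for }|x|\leq r_{4J},\quad t'+d_J^2\leq t\leq1 .
\end{align}

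Now choose $C_0$ so large that
$$
\varepsilon C_0\log^22\geq N_{4J_0}^2\qquad\mbox{and}\qquad\varepsilon C_0\log^2(2+\sqrt J)\geq N_{8J}^2\quad\mbox{for all }J\geq J_0 .
$$
By (\ref{growth}) and the first inequality, the gaps with $j<4J_0$ are insulating from time zero. The gaps with $4J\leq j<8J$ lie in $B_{r_{4J}}$. By (\ref{hot}) and the second inequality, they are insulating from time $t'+d_J^2$ on.

We can thus repeat the argument for $J=J_0,2J_0,4J_0,\dots$, and the total waiting time is at most $1/4$. For each of these $J$ we obtain $u\geq\sqrt J$ on $B_{r_{4J}}\times[1/4,1]$. This contradicts the boundedness of $u$.
\end{proof}

\subsection{Smooth conductivity}\label{s55}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider coefficients $A$ as in Section \ref{s52} that also satisfy $A\geq\varepsilon N_i^{-2}$ on every gap $G_i$. A small neighbourhood of $\overline{L_j}$ meets only finitely many gaps, so the ellipticity ratio there is bounded in terms of $j$. Since $|\phi|\leq1$ and $h_0$ is smooth, Meyers' higher integrability estimate \cite{Me} bounds $\nabla\phi$ in $L^{p_j}(L_j)$ for some $p_j>2$, uniformly over all such $A$. For the competitor (\ref{psi}), it follows that $\nabla\psi$ is uniformly bounded in $L^{p_j}(G_j)$.

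Hence there is $\mu_j>0$ such that $\int_F|\nabla\psi|^2\d x\leq N_j^2R_j$ whenever $F\subset G_j$ has measure at most $\mu_j$. Consequently, (\ref{Ej}) remains true if $A\leq\varepsilon N_j^{-2}$ holds on $G_j$ only outside a set of measure $\mu_j$. The same applies to (\ref{E0}), with $\mu_{-1}=N_0^{-3}/4$. The constants in these two inequalities increase by at most one. We may suppose that this was allowed for when $N_0$, $C_1$ and $J_0$ were chosen.

Take $\zeta_j\in C_c^\infty(G_j)$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ on $G_j$ outside a set of measure $\mu_j$. Let $\eta_j\equiv1$ for $j<4J_0$. For $j\geq4J_0$, let $\eta_j$ be smooth and nondecreasing, equal to $0$ for $s\leq\sqrt{j/8}-1$ and to $1$ for $s\geq\sqrt{j/8}$. Set
$$
\sigma(x,s)=1-\sum_{j\geq-1}(1-\varepsilon N_j^{-2})\,\zeta_j(x)\,\eta_j(s).
$$
The sum is finite for bounded $s$, so $\sigma$ is smooth, and it is nonincreasing in $s$. If $\eta_j(s)\neq0$, then $N_j\leq C\log(2+s)$, which gives the stated lower bound. Finally, (\ref{hot}) implies $\eta_j(u)=1$ on $G_j$ for $4J\leq j<8J$. The induction of Section \ref{s54} therefore applies without change.
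\end{proof}

\section{The Wiedemann--Franz wire}\label{s6}

\subsection{Preliminaries}

In (\ref{wire}) we have $0<I\leq V/2$ and $u\geq2$. The equation is uniformly parabolic while $u$ is bounded. By the standard theory \cite{LSU}, there is a unique solution of class $C^{2+\alpha,1+\alpha/2}$ on compact subintervals of a maximal interval $[0,T^*)$, and $u$ is unbounded if $T^*<\infty$. For $|x|<1$ the equation can be differentiated in $x$ any number of times, up to $t=0$.

Until Section \ref{s64} we assume $\gamma\geq2$ and (\ref{U0}). We use the unknown
$$
z=\int_u^\infty\sigma(s)\d s\in(0,z_*],\qquad z_*=\int_2^\infty\sigma(s)\d s,
$$
so that blow-up means $z\to0$. Writing $a(z)=\kappa(u)$, we find
\begin{align}\label{zeq}
z_t=a(z)z_{xx}-z_x^2-I(t)^2,\qquad z(\pm1,t)=z_* .
\end{align}
The advantage of this form is that the nonlocal term disappears on differentiating in $x$.

An integration by parts, with $u^\gamma\geq4$, gives
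\begin{align}\label{sz}
\frac45\leq\frac{{\rm d}\log\sigma}{{\rm d}\log z}=\frac{\gamma u^{\gamma-1}z}{\sigma}\leq1 .
\end{align}
It follows that
\begin{align}\label{aa}
\gamma u^\gamma z\leq a\leq\tfrac54\gamma u^\gamma z,\qquad a'=\gamma u^\gamma-1,\qquad-\gamma/z\leq a''<0 .
\end{align}
In particular $a(z_*)\geq8z_*$. For an even convex profile $z$, we put
$$
m=z|_{x=0},\qquad p=z_{xx}|_{x=0},\qquad\xi=\sqrt{m/p},\qquad U=u|_{x=0},\qquad k=\gamma U^\gamma\geq4\gamma .
$$
Let $m_0$ be the value of $z$ at $u=U_0$. By (\ref{U0}), $m_0\leq e^{-M_\gamma}(1+V)^{-4}$. We take $M_\gamma$ so large that $m_0\leq z_*/64$ and that the last inequality in (\ref{Ibd}) below holds.

\begin{lemma}\label{LI}
Suppose that $m\leq m_0$, that $z_*\leq p\leq3z_*(m_0/m)^{1/2}$, and that
\begin{align}\label{shape}
m\max\{1,(x/(4\xi))^{3/2}\}\leq z(x)\leq m+px^2/2\qquad(0\leq x\leq1).
\end{align}
Then
\begin{align}\label{Ibd}
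22\,kmp\leq I^2\leq C_\gamma V^2m_0^{1/2}m^{1/10}\leq z_*^2/2 .
\end{align}
\end{lemma}

\begin{proof}
By (\ref{sz}), $(z/m)^{4/5}\leq\sigma(u)/\sigma(U)\leq z/m$. Since $z\leq3m/2$ for $x\leq\xi$, and $\xi\leq1/8$, we obtain from (\ref{shape}) that
$$
\xi\leq\sigma(U)\int_{-1}^1\frac{{\rm d}x}{\sigma(u)}\leq8\xi\Big(1+\int_1^\infty y^{-6/5}\d y\Big)=48\xi .
$$
Thus $I^2$ lies between $48^{-2}V^2\sigma(U)^2p/m$ and $V^2\sigma(U)^2p/m$. The lower bound follows from $\sigma(U)\geq\gamma U^{\gamma-1}m$ and $\gamma V^2U^{\gamma-2}\geq2\cdot160^2>22\cdot48^2$. The upper bound follows from $\sigma(U)\leq C_\gamma m^{4/5}$.
\end{proof}

\subsection{Construction of the initial data}

For $0\leq\nu\leq1/3$, let
$$
z_0(x)=m_0+p_0\Big(\frac{x^2}2-\frac{\nu x^4}4\Big),
$$
where $p_0$ is determined by $z_0(1)=z_*$. Then $z_*\leq p_0\leq3z_*$, the function $z_0$ is convex, and
\begin{align}\label{z0}
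m_0+p_0x^2/4\leq z_0\leq m_0+p_0x^2/2 .
\end{align}
So Lemma \ref{LI} applies to $z_0$. The compatibility condition reads
$$
a(z_*)p_0(1-3\nu)=p_0^2(1-\nu)^2+I(0)^2 .
$$
The left-hand side is the larger one at $\nu=0$ and vanishes at $\nu=1/3$. We fix a value of $\nu$ for which equality holds. The corresponding solution is even, by uniqueness.

\subsection{Blow-up of the solution}

\begin{proof}[Proof of Theorem \ref{T4}\,(ii)]
We work on $0\leq x\leq1$. Put $b=a'-2$ and
$$
q=z_x,\qquad W=z_{xx},\qquad P=q/x,\qquad Z=-P_x/x .
$$
The functions $P$ and $Z$ extend smoothly and evenly across $x=0$, with $P(0,t)=p(t)$. Differentiating (\ref{zeq}), we obtain
\begin{align}
W_t&=aW_{xx}+(a'+b)qW_x+(bW+a''q^2)W,\label{Weq}\\
P_t&=aP_{xx}+(2a/x+bq)P_x+bP^2,\label{Peq}\\
Z_t&=aZ_{xx}+\big(4a/x+(a'+b)q\big)Z_x+\big(3(a'+b)P+bW+a''q^2\big)Z-a''P^3 .\label{Zeq}
\end{align}
The maximum principle applies also at $x=0$, where $Z_x/x=Z_{xx}$. At $x=1$ we have $W=(q^2+I^2)/a(z_*)>0$. Hence $W\geq0$ by (\ref{Weq}), and $q\geq0$. At $x=0$, equations (\ref{zeq}) and (\ref{Peq}) become
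\begin{align}\label{mp}
m'=a(m)p-I^2,\qquad p'=(k-3)p^2-3a(m)Z(0,t).
\end{align}

We claim that
\begin{align}\label{boot}
20\,kmp\leq I^2\leq z_*^2
\end{align}
on $[0,T^*)$. The inequalities are strict at $t=0$. By continuity, it suffices to assume them on $[0,t_1]$ and to verify the hypotheses of Lemma \ref{LI} there. Note that (\ref{aa}), (\ref{mp}) and (\ref{boot}) give
\begin{align}\label{mdec}
m'\leq-18\,kmp ,
\end{align}
so that $m\leq m_0$.

First, we prove that $Z\geq0$. By convexity, $q(1,t)\geq z_*-m\geq z_*/2$. As long as $q(1,t)\leq4z_*$, we have at $x=1$
$$
Z=q-W\geq q-\frac{q^2+z_*^2}{8z_*}\geq\frac q4>0 .
$$
Since $Z(x,0)=2\nu p_0\geq0$ and $-a''P^3\geq0$, equation (\ref{Zeq}) gives $Z\geq0$ during this time. Then $P$ is nonincreasing in $x$, so $q(1,t)\leq2\int_0^1xP\d x\leq2z_*$. The value $4z_*$ is therefore never reached. Hence, on $[0,t_1]$,
\begin{align}\label{WP}
0\leq W\leq P\leq p,\qquad q^2\leq2p(z-m),\qquad z_*x^2/4\leq z-m\leq px^2/2 .
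\end{align}

Secondly, we prove that $Z<\overline Z:=p^2/(32m)$. This is true at $t=0$. As long as $Z\leq\overline Z$, (\ref{aa}) and (\ref{mp}) give
\begin{align}\label{ric}
\tfrac12kp^2\leq p'\leq kp^2 .
\end{align}
Thus $p\geq p_0\geq64m$, and $\overline Z'\geq18kp\overline Z$ by (\ref{mdec}). A first contact between $Z$ and $\overline Z$ cannot occur at $x=1$, where $Z\leq q\leq p<\overline Z$. At any other first contact point, (\ref{Zeq}), (\ref{aa}) and (\ref{WP}) yield
$$
Z_t\leq7kp\overline Z+\gamma p^3/m=(7k+32\gamma)p\overline Z\leq15kp\overline Z<\overline Z',
$$
which is impossible. So $Z<\overline Z$ and (\ref{ric}) hold on $[0,t_1]$. In particular $P\geq p(1-x^2/(64\xi^2))$, whence
\begin{align}\label{core}
z\geq px^2/4\qquad\mbox{for }x\leq4\xi .
\end{align}
By (\ref{mdec}) and (\ref{ric}), the quantities $\xi$, $p\,m^{1/2}$ and $p\,\xi^{1/4}$ are nonincreasing. This gives the bounds of $p$ required in Lemma \ref{LI}.

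Thirdly, we prove the lower bound in (\ref{shape}). We have
$$
(mp)'\leq p\big(\tfrac94kmp-I^2\big)\leq-\tfrac12pI^2 .
$$
Together with (\ref{zeq}), (\ref{WP}) and (\ref{ric}), this gives
\begin{align}\label{mono}
\partial_t\big[p(z-2m)\big]\geq p'z-pq^2\geq(k/2-2)p^2z\geq0 .
\end{align}
Let $x>4\xi(t)$. Choose $s\in[0,t]$ with $4\xi(s)=x$, or take $s=0$ if $x>4\xi(0)$. By (\ref{core}) or (\ref{z0}), $z(x,s)\geq p(s)x^2/4\geq4m(s)$. Also $p(s)\geq p(t)(\xi(t)/x)^{1/4}$. Hence (\ref{mono}) implies
$$
z(x,t)\geq\frac{p(s)^2x^2}{8p(t)}\geq\frac{p(t)x^2}8\Big(\frac{\xi(t)}x\Big)^{1/2}=m(t)\Big(\frac x{4\xi(t)}\Big)^{3/2}.
$$
For $x\leq4\xi(t)$ we simply use $z\geq m$. All the hypotheses of Lemma \ref{LI} now hold, and the claim (\ref{boot}) follows.

Finally, (\ref{ric}) gives $p'\geq4p^2$ on $[0,T^*)$. Therefore $T^*\leq1/(4p_0)$, and $m\to0$ as $t\to T^*$. By (\ref{WP}), the temperature stays bounded away from $x=0$, and by (\ref{Ibd}), $I\to0$. Thus $\phi_x=I/\sigma\to0$ uniformly away from $x=0$, which gives the limit of $\phi$.
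\end{proof}

\subsection{Global existence}\label{s64}

We combine a $P$-function argument, in the style of \cite{Sp}, with an exponential energy estimate of the kind used in \cite{Xu1}.

\begin{proof}[Proof of Theorem \ref{T4}\,(i)]
Let $M(t)$ be the maximum of $u$ up to time $t$. Put $Q=\kappa u_x$ and $\Pi=Q^2+V^2u^2$. By (\ref{wire}),
\begin{align}\label{Pix}
\Pi_x=2Q\big(u_t+(V^2-I^2)/\sigma\big).
\end{align}
Suppose that the maximum of $\Pi$ on $[-1,1]\times[0,t]$ is attained at a positive time, at a point where $Q\neq0$. At $x=\pm1$ we would have $u_t=0$ and $\pm Q<0$, hence $\pm\Pi_x<0$, which is impossible. At an interior point, $Q_t=(\kappa u_t)_x$, $\Pi_x=0$ and (\ref{Pix}) give
$$
\Pi_t=\kappa\Pi_{xx}-2(V^2-I^2)\big(\kappa u_x^2+V^2u/\sigma\big)<0,
$$
which is also impossible. Consequently $|Q|\leq CM(t)$.

Choose $0<\mu<2\pi^2/V^2$, with $\mu>1$ if $\gamma=2$. Set $\eta(s)=e^{\mu s^2/2}-e^{2\mu}$ and $H(s)=\int_2^s\eta^2$. The function $\eta(u)$ vanishes at $x=\pm1$. Wirtinger's inequality in the variable $\phi\in(-V/2,V/2)$ gives
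$$
\int_{-1}^1\eta(u)^2\frac{I^2}\sigma\d x=I\int\eta(u)^2\d\phi\leq\frac{V^2}{\pi^2}\int_{-1}^1\sigma\,\eta'(u)^2u_x^2\d x .
$$
It follows that
$$
\frac{\rm d}{{\rm d}t}\int_{-1}^1H(u)\d x\leq\int_{-1}^1\eta'(u)\Big(\frac{V^2}{\pi^2}\eta'(u)-2u\,\eta(u)\Big)\sigma u_x^2\d x\leq CM(t)^2,
$$
because the bracket is negative above a fixed temperature, and $|u_x|\leq C|Q|$ below it. At a time when $\max_xu=M(t)$, we conclude that
$$
\int_2^{M(t)}H(s)\kappa(s)\d s\leq\int_{-1}^1H(u)|Q|\d x\leq C(1+t)M(t)^3 .
$$
Here $H(s)\kappa(s)\geq\exp((\mu-o(1))s^2-s^\gamma)$ grows faster than any power of $s$. Hence $M(t)$ is bounded on bounded time intervals, and $T^*=\infty$.
\end{proof}

\section{Conclusions}\label{s7}

A bounded conductivity that decreases with temperature does not prevent thermal runaway. For heterogeneous conductors in three dimensions, the critical growth of the resistivity is $\log^2u$, up to a constant factor, so every power law is supercritical. For the homogeneous Wiedemann--Franz wires (\ref{WF}), the critical exponent is $\gamma=2$, and Kohlrausch's criterion for steady states does not extend to the evolution problem. The first example uses the dependence of $\sigma$ on $x$, and the second uses the decay of $\kappa$. Neither decides whether a homogeneous conductor with constant $\kappa$ and an arbitrary bounded $\sigma$ can blow up.

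\begin{thebibliography}{99}

\bibitem{AC} S. N. Antontsev and M. Chipot, The thermistor problem: existence, smoothness, uniqueness, blowup, \emph{SIAM J. Math. Anal.} 25 (1994), 1128--1156.

\bibitem{AK} S. Armstrong and J. Kempe, Formalization of De Giorgi--Nash--Moser theory in Lean, arXiv:2604.05984.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BG} E. Bombieri and E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, \emph{Invent. Math.} 15 (1972), 24--46.

\bibitem{Ci} G. Cimatti, A bound for the temperature in the thermistor problem, \emph{IMA J. Appl. Math.} 40 (1988), 15--22.

\bibitem{EL} C. M. Elliott and S. Larsson, A finite element model for the time-dependent Joule heating problem, \emph{Math. Comp.} 64 (1995), 1433--1453.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

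\bibitem{FFH} A. C. Fowler, I. Frigaard and S. D. Howison, Temperature surges in current-limiting circuit devices, \emph{SIAM J. Appl. Math.} 52 (1992), 998--1011.

\bibitem{GO1} M. T. Gonz\'alez Montesinos and F. Orteg\'on Gallego, The evolution thermistor problem with degenerate thermal conductivity, \emph{Commun. Pure Appl. Anal.} 1 (2002), 313--325.

\bibitem{GO2} M. T. Gonz\'alez Montesinos and F. Orteg\'on Gallego, On the existence of solutions for a strongly degenerate system, \emph{C. R. Acad. Sci. Paris, Ser. I} 343 (2006), 119--123.

\bibitem{Gu} A. Guerra, On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory, arXiv:2606.28244.

\bibitem{Ko} F. Kohlrausch, \"Uber den station\"aren Temperaturzustand eines elektrisch geheizten Leiters, \emph{Ann. Phys.} 306 (1900), 132--158.

\bibitem{La} A. A. Lacey, Thermal runaway in a non-local problem modelling Ohmic heating. Part I, \emph{European J. Appl. Math.} 6 (1995), 127--144.

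\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LY} B. Li and C. Yang, Uniform BMO estimate of parabolic equations and global well-posedness of the thermistor problem, \emph{Forum Math. Sigma} 3 (2015), e26.

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{Sp} R. P. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\bibitem{Xu1} X. Xu, Exponential integrability of temperature in the thermistor problem, \emph{Differential Integral Equations} 17 (2004), 571--582.

\bibitem{Xu2} X. Xu, Regularity results for a nonlinear elliptic-parabolic system with oscillating coefficients, \emph{Anal. Theory Appl.} 37 (2021), 541--556.

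\bibitem{YL} G. Yuan and Z. Liu, Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value, \emph{SIAM J. Math. Anal.} 25 (1994), 1157--1166.

\end{thebibliography}

\end{document}
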